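\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{prob}{Problem}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem{rem}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\begin{document}
\title[The least cost of Voronoi-type congruences]
{The least cost of Voronoi-type congruences \\ for Bernoulli numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernoulli numbers modulo a prime $p$ are linear combinations of power sums
over short intervals. Booker, Hathi, Mossinghoff and Trudgian showed that
$O(p/\log\log m)$ terms suffice if $m$ sums are allowed.
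We replace this bound by $p\cdot 2^{-(1+o(1))\log m/\log\log m}$, and we prove
lower bounds which hold for arbitrary coefficients. In particular, when the
denominators of the endpoints are composed of $r$ given primes, the least
proportion of terms has exact order $(\log m)^{-r}$.
\end{abstract}
\maketitle

\section{Introduction}
Let $p$ be a prime and $t$ an odd positive integer. For $0\leq x<y\leq 1$ put
\[
S_t(x,y):=\sum_{xp<s<yp}s^t .
\]
Voronoi's congruence expresses the Bernoulli number $B_{t+1}$ modulo $p$ through
such sums. The search for irregular primes led to many shorter congruences of the
shape
\begin{equation}\label{eq-cong}
C(t)\,\frac{B_{t+1}}{t+1}\equiv\sum_{i=1}^m c_i(t)\,S_t(x_i,y_i)\pmod p,
\end{equation}
in which the coefficients and the rational endpoints $x_i,y_i$ do not depend
on $p$. We call them \emph{Voronoi-type congruences}.
The \emph{cost} of \eqref{eq-cong} is $\sum_i(y_i-x_i)$, so that the right hand
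side has about $p$ times that many terms, and a common denominator of the
endpoints is called a \emph{level}. For example, the congruence
\[
\frac{3^{-t}+4^{-t}-6^{-t}-1}{2}\cdot\frac{B_{t+1}}{t+1}
\equiv S_t\left(\frac16,\frac14\right)\pmod p
\]
of Stafford and Vandiver \cite{SV} has cost $1/12$ and level $12$.
\begin{prob}
How small can the cost of a Voronoi-type congruence be, in terms of its level or
of the number of its sums?
\end{prob}
Tanner and Wagstaff \cite{TW} reached a cost of about $1/22$ and asked whether the
cost can be arbitrarily small. Booker, Hathi, Mossinghoff and Trudgian \cite{BHMT}
proved that it can. Their construction has cost $O(1/\log\log m)$ with $m$ sums.
They also made computer searches, which produced a congruence with $546$ sums and
cost below $1/40.5$, and they fitted a logarithmic curve to the reciprocal cost
found by a greedy search. We know of no better asymptotic upper bound, and of no
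earlier general lower bound.

We prove two theorems on the problem. The first one determines the logarithm of
the least cost as a function of the level, up to a constant factor. Write
$\lambda(N):=\log N/\log\log N$.
\begin{thm}\label{thm-level}
Let $\gamma(N)$ be the least cost of a Voronoi-type congruence of level at most
$N$. Then, as $N\to\infty$,
\[
2^{-(3+o(1))\lambda(N)}\leq\gamma(N)\leq 2^{-(1+o(1))\lambda(N)}.
\]
The upper bound is achieved with at most $N$ sums.
\end{thm}
Thus $m$ sums suffice for a cost of $2^{-(1+o(1))\lambda(m)}$, which is eventually
smaller than every power of $1/\log m$. The second theorem gives the exact order
of the least cost as a function of $m$, once the primes allowed in the
denominators have been chosen.
\begin{thm}\label{thm-primes}
Let $\calP$ be a set of $r\geq1$ primes. Let $\gamma_\calP(m)$ be the infimum of the
costs of the Voronoi-type congruences which have at most $m$ sums and a level
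composed of primes in $\calP$. Then, as $m\to\infty$,
\[
\gamma_\calP(m)\asymp(\log m)^{-r},
\]
where the implied constants depend only on $\calP$.
\end{thm}
The greedy search of \cite{BHMT} mentioned above stays within
$\calP=\{2,3,5,7\}$, where the optimum therefore has order $(\log m)^{-4}$.
Two points are left open. We do not determine the constant between $1$ and $3$ in
Theorem \ref{thm-level}. Nor do we prove a lower bound in terms of $m$ alone when
the level may have arbitrarily many prime factors (see Remark \ref{rem-many}).

Section \ref{sec-def} fixes the class of congruences under consideration.
In Section \ref{sec-hit} we construct congruences of small cost from small subsets
of $\R/\Z$ which contain a multiple of nearly every point.
Both theorems are proved in Section \ref{sec-proof}. Their lower bounds come from
one inequality between the cost, the number of sums and the prime factors of the
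level (Theorem \ref{thm-key}). That inequality is established in Section
\ref{sec-dist}, by testing a congruence against a random solution of the
distribution relations satisfied by the Bernoulli polynomials.

\begin{notation}
The Bernoulli polynomials are given by
$ze^{xz}/(e^z-1)=\sum_{k\geq0}B_k(x)z^k/k!$, and $B_k=B_k(0)$.
We write $\{x\}=x-\fl{x}$ and $\mathbf{e}(x)=\exp(2\pi ix)$.
The number of positive divisors of $D$ is $\tau(D)$, and $|A|$ is the Lebesgue
measure of a set $A\subset\R/\Z$. The letters $p$ and $\ell$ always denote primes.
\end{notation}

\section{Definitions}\label{sec-def}
A \emph{Voronoi-type congruence with $m$ sums} consists of rational numbers
$0\leq x_i<y_i\leq1$ $(1\leq i\leq m)$ and of functions $C,c_1,\dots,c_m$ from the
odd positive integers to $\Q$, subject to two conditions:
\begin{enumerate}
\item[(a)] $C(t)\neq0$ for infinitely many $t$.
\item[(b)] For each $t$, the congruence \eqref{eq-cong} holds for all but finitely
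many primes $p$.
\end{enumerate}
It has \emph{level $L$} if all the $x_i$ and $y_i$ lie in $L^{-1}\Z$. We do not
require $L$ to be minimal. Nothing is assumed about the size or the form of the
coefficients, or about the way in which the congruence was derived. Our lower
bounds hold in this generality.

The congruences which we construct have the more special form used in
\cite{BHMT,TW}. Call a congruence of level $L$ \emph{uniform} if
\begin{enumerate}
\item[(c)] $C(t)=a-a^{-t}$ for a prime $a\mid L$, and each $c_i(t)$ is a fixed
integral linear combination of the powers $d^t$ with $d\mid L$;
\item[(d)] it has at most $L$ sums, and it holds whenever $p\nmid L$ and
$t\leq p-4$.
\end{enumerate}

It is convenient to encode right hand sides by step functions. A \emph{cell of
level $L$} is an interval $[j/L,(j+1)/L)$ in $\R/\Z$. A function on $\R/\Z$ has
level $L$ if it is constant on each such cell, and a set has level $L$ if its
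indicator function does. If $f$ has level $L$ and $d$ is a positive integer, then
$x\mapsto f(dx)$ has level $dL$. Put
\[
\langle f\rangle_t:=\sum_{s=1}^{p-1}f\left(\frac sp\right)s^t .
\]
If $f$ has level $L$ and $p\nmid L$, then no $s/p$ is an endpoint of a cell, and so
\begin{equation}\label{eq-cells}
\langle f\rangle_t=\sum_{j=0}^{L-1}f\left(\frac jL\right)
S_t\left(\frac jL,\frac{j+1}L\right).
\end{equation}
If $f$ is integer valued and $p\nmid d$, the substitution $s\mapsto ds$ gives
\begin{equation}\label{eq-subdiv}
\langle f\rangle_t\equiv d^t\,\langle x\mapsto f(dx)\rangle_t\pmod p.
\end{equation}
This is the subdivision rule of Tanner and Wagstaff
(see \cite[Proposition 2.1]{BHMT}).

Finally, let $a$ be a prime and put $f_a(x):=\fl{a\{x\}}$, a function of level $a$.
Voronoi's congruence \cite[Proposition 15.2.3]{IR} gives
\begin{equation}\label{eq-voronoi}
(a-a^{-t})\,\frac{B_{t+1}}{t+1}\equiv\langle f_a\rangle_t\pmod p
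\qquad(p\neq a,\ t\leq p-4).
\end{equation}
Note that in this range $p$ divides neither $t+1$ nor the denominator of $B_{t+1}$.

\section{Hitting sets}\label{sec-hit}
For a positive integer $D$ and a set $H\subset\R/\Z$, define
\[
U(H,D):=\{x\in\R/\Z\ |\ qx\notin H\text{ for every positive divisor $q$ of $D$}\}.
\]
We look for sets $H$ such that $H$ and $U(H,D)$ are both small. The reason is that,
if $qx\in H$, then subdivision by $D/q$ moves the contribution of $x$ into the set
$\{y\ |\ Dy\in H\}$. This set has measure $|H|$ and does not depend on $q$.

\begin{lem}\label{lem-transfer}
Let $a$ be a prime, let $D,M,R$ be positive integers, and let $H$ be a set of level
$M$. Then there is a uniform congruence of level $aDMR$ whose cost is at most
\[
|H|+|U(H,D)|+\frac{\tau(D)^2}{R}.
\]
\end{lem}
\begin{proof}
Write $\tau=\tau(D)$. For $q\mid D$, let $A_q$ be the set of those $x$ for which $q$
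is the smallest divisor of $D$ with $qx\in H$. The sets $A_q$ and $U(H,D)$ form a
partition of $\R/\Z$. Every discontinuity of the indicator function $1_{A_q}$ lies
in $(q'M)^{-1}\Z/\Z$ for some divisor $q'\leq q$ of $D$. Hence there are at most
$\tau qM$ discontinuities.

Let $A_q'$ be the union of the cells of level $qMR$ which are contained in $A_q$.
A cell which meets $A_q$ without being contained in it contains a discontinuity
of $1_{A_q}$, so $|A_q\setminus A_q'|\leq\tau qM/(qMR)=\tau/R$.
The complement $V$ of $\bigcup_qA_q'$ therefore has level $DMR$ and satisfies
\[
|V|\leq|U(H,D)|+\tau^2/R.
\]
Write $f_a=f_a1_V+\sum_qf_a1_{A_q'}$ and apply \eqref{eq-subdiv} with $d=D/q$ to the
term indexed by $q$. For $p\nmid D$ we obtain
$\langle f_a\rangle_t\equiv\langle g_t\rangle_t\pmod p$, where
\begin{equation}\label{eq-g}
g_t(y):=(f_a1_V)(y)+\sum_{q\mid D}\left(\frac Dq\right)^t
(f_a1_{A_q'})\left(\frac Dq\,y\right).
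\end{equation}
Since $f_a1_{A_q'}$ has level $aqMR$, every term of \eqref{eq-g} has level $aDMR$.
If the term indexed by $q$ is non-zero at $y$, then $(D/q)y\in A_q$, and so $Dy\in H$.
Thus $g_t$ vanishes outside $V\cup\{y\ |\ Dy\in H\}$. This set is independent of
$t$, has level $aDMR$, and has measure at most $|V|+|H|$.
The lemma now follows from \eqref{eq-voronoi} and \eqref{eq-cells}.
\end{proof}

The first choice of $H$ is a random one, as is usual in covering problems.
\begin{pro}\label{pro-random}
Let $D\geq2$ and $\tau=\tau(D)$. There is a uniform congruence of level $2D\tau^6$
and cost at most $(\log\tau+3)/\tau$.
\end{pro}
\begin{proof}
Let $q\neq q'$ be positive integers. If $qx$ and $q'x$ lie in the same cell of level
$M$, then $(q-q')x$ is within $1/M$ of an integer, which happens on a set of measure
at most $2/M$. Hence, for every set $Q$ of $n$ positive integers,
\begin{equation}\label{eq-collision}
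\bigl|\{x\ |\ \text{two of the points $qx$ $(q\in Q)$ share a cell of level $M$}\}\bigr|
\leq\frac{n^2}M.
\end{equation}
Take $M=R=\tau^3$, and put each cell of level $M$ into $H$ independently with
probability $\delta=(\log\tau)/\tau$. If the points $qx$ $(q\mid D)$ lie in distinct
cells, then $x\in U(H,D)$ with probability $(1-\delta)^\tau\leq1/\tau$.
By \eqref{eq-collision}, the remaining $x$ form a set of measure at most $1/\tau$.
So the expectation of $|H|+|U(H,D)|$ is at most $(\log\tau+2)/\tau$.
Choose $H$ for which this bound holds, and apply Lemma \ref{lem-transfer} with $a=2$.
\end{proof}

For a fixed set of primes the factor $\log\tau$ can be removed. We use a
multidimensional form of a device from string algorithms, known as winnowing
\cite{SWA} or as the method of minimizers \cite{RHHMY}: in each window one selects
the entry which comes first in a random order.
\begin{pro}\label{pro-min}
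Let $\calP$ be a set of $r\geq1$ primes, $P$ their product, and $h\geq1$ an integer.
There is a uniform congruence of level $P^{13h}$ and cost at most
$(2^{r+1}+1)(h+1)^{-r}$.
\end{pro}
\begin{proof}
Put $K=P^h$ and $n=(h+1)^r$, so that $n=\tau(K)\leq K$. Number the cells of level
$K^3$ in a uniformly random order, and let $\rho(z)$ be the number of the cell
containing $z$. For $\epsilon=(\epsilon_\ell)\in\{\pm1\}^\calP$ set
\begin{align*}
Q_\epsilon&:=\Bigl\{\prod_{\ell\in\calP}\ell^{\,h+\epsilon_\ell j_\ell}\ \Big|\
0\leq j_\ell\leq h\Bigr\},\\
H_\epsilon&:=\{z\in\R/\Z\ |\ \rho(Kz)\leq\rho(dz)\text{ for all }d\in Q_\epsilon\},
\end{align*}
and let $H=\bigcup_\epsilon H_\epsilon$. Each $Q_\epsilon$ consists of $n$ divisors of
$K^2$, one of which is $K$. In particular $H$ has level $K^5$.
If the points $dz$ $(d\in Q_\epsilon)$ lie in distinct cells of level $K^3$, then
$z\in H_\epsilon$ with probability $1/n$. By \eqref{eq-collision}, the expectation of
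$|H|$ is at most $2^r(1/n+n^2/K^3)\leq2^{r+1}/n$. Fix a numbering for which
$|H|\leq2^{r+1}/n$.

We claim that $U(H,K^2)$ is empty. Let $Q$ be the set of integers
$\prod_\ell\ell^{b_\ell}$ with $h\leq b_\ell\leq3h$. Given $x$, choose
$d_0=\prod_\ell\ell^{b_\ell}\in Q$ for which $\rho(d_0x)$ is least, and put $q=d_0/K$.
Then $q$ is a divisor of $K^2$. Take $\epsilon_\ell=1$ if $b_\ell\leq2h$ and
$\epsilon_\ell=-1$ otherwise. Then $qQ_\epsilon\subset Q$, so
$\rho(Kqx)\leq\rho(dqx)$ for every $d\in Q_\epsilon$. This means that
$qx\in H_\epsilon$, and proves the claim.

Now apply Lemma \ref{lem-transfer} with any $a\in\calP$, with $D=K^2$ and with
$M=R=K^5$. We have $\tau(D)^2/R\leq1/K\leq1/n$, and the level $aK^{12}$ divides
$P^{13h}$.
\end{proof}

\begin{rem}
Apart from \eqref{eq-voronoi}, the proofs use no property of $f_a$ other than its
level, and they do not use the parity of $t$. The same reductions of cost
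therefore apply to any fixed integral combination of the sums $S_t(x,y)$ with
rational endpoints, and in particular to the congruences for Euler numbers
considered in \cite{BHMT}.
\end{rem}

\section{Proofs of Theorems \ref{thm-level} and \ref{thm-primes}}\label{sec-proof}
Both lower bounds rest on the following inequality, which is proved in
Section \ref{sec-dist}.
\begin{thm}\label{thm-key}
Let $\calP$ be a set of $r\geq1$ primes, and let $\calD$ be the set of positive
integers having no prime factor outside $\calP$. Suppose that a Voronoi-type
congruence has $m$ sums, cost $\kappa$ and level $L\in\calD$. Put $n=\min(m,L)$. Then
\[
\sum_{d\in\calD}\min\left(\kappa,\frac nd\right)\geq\frac1{36\cdot2^r}.
\]
\end{thm}
We apply it through Rankin's trick. For $0<\sigma<1$ we have
$\min(\kappa,n/d)\leq\kappa^{1-\sigma}(n/d)^\sigma$, and summation over $d\in\calD$
yields
\begin{equation}\label{eq-rankin}
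\kappa^{1-\sigma}\geq\frac{n^{-\sigma}}{36\cdot2^r}
\prod_{\ell\in\calP}(1-\ell^{-\sigma}).
\end{equation}
Since $1-2^{-\sigma}$ is a concave function of $\sigma$, every factor of the product
satisfies
\begin{equation}\label{eq-factor}
1-\ell^{-\sigma}\geq1-2^{-\sigma}\geq\sigma/2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-level}]
Write $\lambda=\lambda(N)$, and let $D_j$ be the product of the first $j$ primes.
By the prime number theorem, $\log D_j\sim j\log j$.

Let $j$ be the largest integer with $2D_j\cdot2^{6j}\leq N$. Then $j=(1+o(1))\lambda$.
As $\tau(D_j)=2^j$, Proposition \ref{pro-random} provides a uniform congruence of
level at most $N$ and cost at most $(j+3)2^{-j}$. It has at most $N$ sums. This proves
the upper bound.

Conversely, consider a congruence of level $L\leq N$ and cost $\kappa$. Let $\calP$
be the set of prime factors of $2L$, and let $r$ be their number. From $D_r\leq2N$
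we get $r\leq(1+o(1))\lambda$. Put
\[
\sigma=\frac{\log2}{\log\log N},\qquad Y=\frac{\log N}{(\log\log N)^3}.
\]
Then $n^\sigma\leq N^\sigma=2^\lambda$. For $\ell>Y$ we have
$\ell^{-\sigma}\leq Y^{-\sigma}=1/2+o(1)$. For $\ell\leq Y$ we use \eqref{eq-factor}.
It follows that
\[
\prod_{\ell\in\calP}(1-\ell^{-\sigma})\geq
\left(\frac\sigma2\right)^Y\left(\frac12-o(1)\right)^r\geq2^{-(1+o(1))\lambda}.
\]
Thus \eqref{eq-rankin} gives $\kappa^{1-\sigma}\geq2^{-(3+o(1))\lambda}$, where the
error term depends only on $N$. Since $\sigma\to0$, the lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-primes}]
Let $P$ be the product of the primes in $\calP$, and let $m\geq P^{13}$.
Proposition \ref{pro-min} with $h=\fl{\log m/(13\log P)}$ provides a congruence with
at most $P^{13h}\leq m$ sums, whence
\[
\gamma_\calP(m)\leq(2^{r+1}+1)\left(\frac{13\log P}{\log m}\right)^r.
\]
For the lower bound take $\sigma=1/\log m$, so that $n^\sigma\leq m^\sigma<3$.
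By \eqref{eq-rankin} and \eqref{eq-factor}, the cost $\kappa$ of every congruence in
question satisfies
\[
\kappa^{1-\sigma}\geq A:=\frac1{108\,(4\log m)^r}.
\]
Hence $\gamma_\calP(m)\geq A\cdot A^{\sigma/(1-\sigma)}$, and the last factor tends to
$1$ as $m\to\infty$.
\end{proof}

\begin{rem}\label{rem-many}
For any $\calP$ and any $0<\sigma<1$, the inequalities \eqref{eq-rankin} and
\eqref{eq-factor} give $\kappa^{1-\sigma}\geq(\sigma/4)^rm^{-\sigma}/36$.
Consequently, congruences with $m$ sums whose levels have $o(\log m)$ distinct prime
factors have cost at least $m^{-o(1)}$, however large the levels are. For levels with
many more prime factors our lower bound is weak.
\end{rem}

\section{Distributions which are constant on given intervals}\label{sec-dist}
It remains to establish Theorem \ref{thm-key}. Let $L\geq2$, and let $t$ be an odd
positive integer. By a \emph{$t$-distribution on} $L^{-1}\Z/\Z$ we mean a function
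$F:L^{-1}\Z/\Z\rightarrow\C$ such that
\begin{equation}\label{eq-dist}
\sum_{j=0}^{\ell-1}F\left(x+\frac j\ell\right)=\ell^{-t}F(\ell x)
\end{equation}
for all $x$ and all primes $\ell\mid L$. For $w\in(\Z/L\Z)^\times$ put
\[
\beta_w(x):=B_{t+1}(\{wx\}).
\]
By the multiplication formula for Bernoulli polynomials, $\beta_w$ is a
$t$-distribution. It is an even function because $t+1$ is even.
The next lemma is a known fact from the theory of the Kubert identities
(see \cite{Kubert,Milnor}). We include a short proof.

\begin{lem}\label{lem-span}
The functions $\beta_w$ span the space of even $t$-distributions on $L^{-1}\Z/\Z$.
\end{lem}
\begin{proof}
For $\nu\in\Z/L\Z$ put $\widehat F(\nu)=\sum_xF(x)\mathbf{e}(-\nu x)$. Let $F$ be a
$t$-distribution and $\ell\mid L$. Collecting the terms with the same value of
$x'=\ell x$, we find
\[
\widehat F(\ell\nu)=\ell^{-t}\sum_{x'\in\ell L^{-1}\Z/\Z}F(x')\mathbf{e}(-\nu x')
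=\ell^{-t}\cdot\frac1\ell\sum_{j=0}^{\ell-1}\widehat F\left(\nu+\frac{jL}\ell\right).
\]
Every non-unit of $\Z/L\Z$ has the form $\ell\nu$ with $\ell\mid L$. So if
$\widehat F$ vanishes on the units, then $\max|\widehat F|\leq2^{-t}\max|\widehat F|$,
and $F=0$. It therefore suffices to show that the restrictions of the
$\widehat\beta_w$ to the units span all even functions on $(\Z/L\Z)^\times$.

Put $k=t+1\geq2$. The Fourier expansion
$B_k(\{x\})=-k!(2\pi i)^{-k}\sum_{j\neq0}j^{-k}\mathbf{e}(jx)$ shows that, for every
even Dirichlet character $\chi$ modulo $L$,
\[
\sum_{\nu\in(\Z/L\Z)^\times}\chi(\nu)\widehat\beta_1(\nu)
=-\frac{2\,k!\,L}{(2\pi i)^k}\sum_{j=1}^\infty\frac{\chi(j)}{j^k}.
\]
The last series has an absolutely convergent Euler product, so it is not zero.
Hence the translates of $\widehat\beta_1$ span all functions on the group
$(\Z/L\Z)^\times/\{\pm1\}$. Since
$\widehat\beta_w(\nu)=\widehat\beta_1(w^{-1}\nu)$, the lemma follows.
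\end{proof}

\begin{lem}\label{lem-identity}
Suppose that \eqref{eq-cong} is a Voronoi-type congruence of level $L\geq2$. Then, for
every odd $t\geq1$ and every even $t$-distribution $F$ on $L^{-1}\Z/\Z$,
\begin{equation}\label{eq-identity}
C(t)F(0)=\sum_{i=1}^mc_i(t)\bigl(F(y_i)-F(x_i)\bigr).
\end{equation}
\end{lem}
\begin{proof}
Fix $t$ and $w\in(\Z/L\Z)^\times$, and let $p\equiv-w\pmod L$ be a large prime.
The number $x_ip$ is an integer only if $x_i=0$, and $0^t=0$. Therefore
\[
(t+1)S_t(x_i,y_i)=B_{t+1}(\lceil y_ip\rceil)-B_{t+1}(\lceil x_ip\rceil).
\]
For $x\in L^{-1}\Z$ we have $\lceil xp\rceil=xp+\{-xp\}\equiv\{wx\}\pmod p$. Since the
coefficients of the polynomial $B_{t+1}(x)$ are $p$-integral for large $p$, we obtain
\[
(t+1)S_t(x_i,y_i)\equiv\beta_w(y_i)-\beta_w(x_i)\pmod p.
\]
Thus the two sides of \eqref{eq-identity} for $F=\beta_w$ are rational numbers which are
congruent modulo $p$. By Dirichlet's theorem this holds for infinitely many $p$, so
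they are equal. Now apply Lemma \ref{lem-span}.
\end{proof}

From now on we use the notation of Theorem \ref{thm-key}. In view of Lemma
\ref{lem-identity}, we look for a distribution with $F(0)\neq0$ and $F(x_i)=F(y_i)$ for
all $i$. It will be a sum of signed indicator functions of random arcs.

Let $P$ be the product of the primes in $\calP$, and let
$\Z_\calP=\prod_{\ell\in\calP}\Z_\ell$ be the product of the rings of $\ell$-adic
integers. An element $z\in\Z_\calP$ has a residue modulo each $d\in\calD$, so $z/d$ is
a well defined element of $\Q/\Z$. For $\ell\in\calP$ let $z_\ell\in\Z_\calP$ be the
element whose $\ell$-component is $\fl{\ell/2}P/\ell$ and whose other components are
zero. Then
\begin{equation}\label{eq-z}
\frac{z_\ell}P=\frac{\fl{\ell/2}}\ell,\qquad
\frac{z_\ell}d=0\quad(d\in\calD,\ \ell\nmid d)
\end{equation}
in $\Q/\Z$.

Choose $u\in\Z_\calP$ according to Haar measure, and choose $v,v'\in[0,1)$ uniformly,
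all three independently. For $\theta,x\in\R/\Z$ and $\eta>0$ put
\[
G(\theta,\eta;x):=\fl{\theta-x+\eta v'}-\fl{\theta-x+\eta v},
\]
where the same real representative of $\theta-x$ is used in both terms. The value does
not depend on the representative. For $J\subset\calP$ and $d\in\calD$ define
\begin{gather*}
\theta_{J,d}:=\frac{Pu+\sum_{\ell\in J}z_\ell}{Pd},\qquad
G_{J,d}(x):=G\left(\theta_{J,d},\frac1d;x\right),\\
F_d(x):=\sum_{J\subset\calP}(-1)^{\#J}G_{J,d}(x).
\end{gather*}
Since $|v-v'|<1$, the function $G_{J,d}$ takes values in $\{0,\pm1\}$, and so
$|F_d(x)|\leq2^r$.

\begin{lem}\label{lem-relation}
For every $t\geq1$ and every choice of $u,v,v'$, the function
$\Phi_t:=\sum_{d\in\calD}d^{-t}F_d$ satisfies \eqref{eq-dist} for all $x\in\R/\Z$ and all
$\ell\in\calP$.
\end{lem}
\begin{proof}
The series converges absolutely, because $\sum_{d\in\calD}d^{-1}$ is finite.
Hermite's identity $\sum_{j=0}^{\ell-1}\fl{y+j/\ell}=\fl{\ell y}$ gives
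\[
\sum_{j\bmod\ell}G\left(\theta,\eta;x+\frac j\ell\right)=G(\ell\theta,\ell\eta;\ell x).
\]
If $\ell\mid d$, then $\ell\theta_{J,d}=\theta_{J,d/\ell}$. If $\ell\nmid d$, then
$Pd/\ell$ is prime to $\ell$, and \eqref{eq-z} shows that $\ell\theta_{J,d}$ does not
change when $\ell$ is added to or removed from $J$. In the second case the terms cancel
in pairs. Therefore
\[
\sum_{j=0}^{\ell-1}F_d\left(x+\frac j\ell\right)=
\begin{cases}F_{d/\ell}(\ell x)&\ell\mid d,\\ 0&\ell\nmid d.\end{cases}
\]
Multiply by $d^{-t}$ and sum over $d\in\calD$.
\end{proof}

\begin{lem}\label{lem-origin}
The probability that $F_1(0)\neq0$ is greater than $1/9$.
\end{lem}
\begin{proof}
Put $a_\ell=\fl{\ell/2}/\ell$ and $a_J=\sum_{\ell\in J}a_\ell$. By \eqref{eq-z} we have
$\theta_{J,1}=a_J$ in $\Q/\Z$. As $\sum_J(-1)^{\#J}=0$, it follows that
\[
F_1(0)=\psi(v)-\psi(v'),\qquad\psi(v):=\sum_{J\subset\calP}(-1)^{\#J}\{a_J+v\}.
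\]
Since $v$ and $v'$ are independent, the expectation of $F_1(0)\mathbf{e}(-v)$ is
\[
\int_0^1\psi(v)\mathbf{e}(-v)\,dv
=-\frac1{2\pi i}\prod_{\ell\in\calP}\bigl(1-\mathbf{e}(a_\ell)\bigr).
\]
The factor $1-\mathbf{e}(a_\ell)$ has absolute value $2$ if $\ell=2$, and absolute value
$2\cos(\pi/2\ell)\geq2(1-\pi^2/8\ell^2)$ if $\ell$ is odd. The sum of $j^{-2}$ over the
odd integers $j\geq3$ is $\pi^2/8-1$. So the expectation has absolute value at least
\[
\frac{2^r}{2\pi}\left(1-\frac{\pi^2}8\left(\frac{\pi^2}8-1\right)\right)
>\frac{0.7\cdot2^r}{2\pi}>\frac{2^r}9.
\]
Since $|F_1(0)|\leq2^r$, the lemma follows.
\end{proof}

Call a pair $(J,d)$ \emph{good} if $G_{J,d}(x_i)=G_{J,d}(y_i)$ and
$G_{J,d}(-x_i)=G_{J,d}(-y_i)$ for all $1\leq i\leq m$, and \emph{bad} otherwise.
\begin{lem}\label{lem-bad}
Each pair $(J,d)$ is bad with probability at most $4\min(\kappa,n/d)$.
\end{lem}
\begin{proof}
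The point $\theta=\theta_{J,d}$ is a fixed translate of $u/d$, and the residue of $u$
modulo $d$ is uniformly distributed. Hence each of the points
$\alpha=\theta+v/d$ and $\alpha'=\theta+v'/d$ is uniformly distributed on $\R/\Z$.

Let $x<y\leq x+1$ be real numbers, and let $I$ be the image of $[x,y)$ in $\R/\Z$.
Then $\fl{\alpha-x}-\fl{\alpha-y}=1_I(\alpha)$, and likewise for $\alpha'$. Thus
\[
G_{J,d}(x)-G_{J,d}(y)=1_I(\alpha')-1_I(\alpha).
\]
So the pair is good unless $\alpha$ or $\alpha'$ lies in the union of the intervals
$[x_i,y_i)$ and $[-y_i,-x_i)$ modulo $1$. That union has measure at most $2\kappa$,
which gives the bound $4\kappa$.

Next let $X\subset\R/\Z$ be the set of the points $\pm x_i$ and $\pm y_i$. It has at
most $\min(4m,L)\leq4n$ elements, and the pair is good if $G_{J,d}$ vanishes on $X$.
If $G_{J,d}(x)\neq0$, then $x$ lies in the arc $[\theta,\theta+1/d)$. As $u$ runs through
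the residues modulo $d$, these arcs form a partition of $\R/\Z$. So for a given $x$ we
have $G_{J,d}(x)\neq0$ with probability at most $1/d$. This gives the bound $4n/d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-key}]
Suppose that the inequality fails. By Lemma \ref{lem-bad}, the probability that some
pair $(J,d)$ is bad is at most
\[
2^r\sum_{d\in\calD}4\min\left(\kappa,\frac nd\right)<\frac19.
\]
By Lemma \ref{lem-origin}, we can therefore fix $u,v,v'$ such that every pair is good and
$F_1(0)\neq0$. Since $|F_d(0)|\leq2^r$ for all $d$, we have $\Phi_t(0)\to F_1(0)$ as
$t\to\infty$. By condition (a) of Section \ref{sec-def}, there is an odd $t$ with
$C(t)\neq0$ and $\Phi_t(0)\neq0$.

The congruence also has level $LP\geq2$, and the prime factors of $LP$ are exactly the
elements of $\calP$. By Lemma \ref{lem-relation}, the function
$F(x):=\Phi_t(x)+\Phi_t(-x)$ restricts to an even $t$-distribution on $(LP)^{-1}\Z/\Z$.
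As every pair is good, $F(x_i)=F(y_i)$ for all $i$. Lemma \ref{lem-identity} now gives
$2C(t)\Phi_t(0)=0$, which is a contradiction.
\end{proof}

\end{document}
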